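\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\overline{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}[1]{^{\underline{#1}}}

\title{Periodic P\'olya urns with arbitrary replacement matrices:\\ limit laws and exact solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a periodic P\'olya urn, the replacement matrix depends on the time modulo~$p$. For one balanced two-colour family, Banderier, Marchal, and Wallner showed that the rescaled number of black balls converges in law to a product of generalized Gamma distributions. We prove a limit theorem for \emph{all} periodic urns with non-negative replacements, with any number of colours and without balance or irreducibility. Each colour, divided by an explicit factor $n^\alpha(\log n)^\beta$, converges almost surely to a positive limit, which is either constant or absolutely continuous.

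For the balanced triangular two-colour urns in which black grows sublinearly, we determine the limit law through its moments and show where closed forms stop. The moments are of Gamma type for all initial compositions if and only if all non-zero reinforcements of black are equal. For each initial composition, the same condition is necessary and sufficient for the generating function of histories to be D-finite. The sufficiency proves a conjecture of Banderier, Marchal, and Wallner.
\end{abstract}

\section{Periodic P\'olya urns}

\emph{P\'olya urns} go back to Eggenberger and P\'olya~\cite{EP} and are a basic model of reinforcement. Banderier, Marchal, and Wallner~\cite{BMW18} made the replacement rule periodic in time. They solved a family of such urns and applied it to the corner entry of triangular Young tableaux. In this article we extend their limit theorem to the whole periodic model, and we characterize the balanced triangular urns with a sublinear colour to which their exact results extend.

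\begin{definition}
A \emph{periodic P\'olya urn} with $q$ colours is given by $q\times q$ matrices $M_1,\dots,M_p$ with non-negative real entries, extended by $M_{n+p}=M_n$, and by a non-negative row vector $X_0\ne0$. At step $n\ge1$, colour $i$ is drawn with probability $X_{n-1,i}/|X_{n-1}|$, and $X_n$ is $X_{n-1}$ plus the $i$-th row of $M_n$. Here $|\cdot|$ is the $\ell^1$ norm.
\end{definition}

Let $\M=(M_1+\dots+M_p)/p$, and write $i\to j$ if $\M_{ij}>0$. Colours that cannot be reached in this graph from an initial colour never appear, and we discard them. A \emph{class} is a strongly connected component $C$, and $\rho(C)$ is the spectral radius of the block $\M_C$. For a colour $j$, we define two exponents:
\begin{itemize}
\item $\lambda_j$ is the largest $\rho(C)$ among the classes met by paths ending at $j$, including the class of $j$;
\item $\kappa_j+1$ is the largest number of classes with $\rho(C)=\lambda_j$ met by a single such path.
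\end{itemize}
Let $(\Lambda,K)$ be the lexicographic maximum of the pairs $(\lambda_j,\kappa_j)$.

\begin{theorem}[Limit theorem for all periodic urns]\label{thm:limit}
For every periodic P\'olya urn and every colour $j$, there is a random variable $Z_j\in(0,\infty)$ such that, almost surely,
\[
\frac{X_{n,j}}{n^{\lambda_j/\Lambda}(\log n)^{\kappa_j-K\lambda_j/\Lambda}}\to Z_j\quad\text{if }\Lambda>0,
\qquad\qquad
\frac{X_{n,j}}{n^{\kappa_j/(K+1)}}\to Z_j\quad\text{if }\Lambda=0.
\]
Each $Z_j$ is either a constant or has a density. It is a constant if $\lambda_j=0$, and it has a density if $0<\lambda_j<\Lambda$.
\end{theorem}

Section~\ref{sec:density} gives the criterion that decides the remaining case $\lambda_j=\Lambda>0$. To identify limit laws, we consider the following family.

\begin{definition}
A \emph{triangular urn} is a periodic urn with $b_0\ge1$ black and $w_0\ge0$ white initial balls and matrices
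\[
M_i=\begin{pmatrix}a_i&\ell_i\\0&a_i+\ell_i\end{pmatrix},\qquad a_i,\ell_i\in\N=\{0,1,\dots\},
\]
where neither all $a_i$ nor all $\ell_i$ vanish. It has \emph{constant reinforcement} if the non-zero $a_i$ are equal. We put
\[
\sigma_i=a_i+\ell_i,\qquad A=\sum_{i=1}^pa_i,\qquad S=\sum_{i=1}^p\sigma_i,\qquad\delta=\frac AS\in(0,1).
\]
After $n$ steps there are $s_n=b_0+w_0+\sigma_1+\dots+\sigma_n$ balls, of which $B_n$ are black.
\end{definition}

The \emph{Young--P\'olya urns} of~\cite{BMW18} are the case $a_1=\dots=a_p=1$, $\ell_1=\dots=\ell_{p-1}=0$. For any triangular urn, Theorem~\ref{thm:limit} shows that $B_n/n^\delta$ converges almost surely to a variable $Z$ with a density.

Adapting the terminology of~\cite{Janson10}, we say that $Z$ has \emph{moments of Gamma type} if, for all large integers $r$,
\[
\E Z^r=CD^r\prod_{j=1}^J\Gamma(\alpha_jr+\beta_j)^{\pm1},\qquad C,D,\alpha_j>0,\quad\beta_j\in\mathbb R.
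\]
This holds for every constant multiple of a finite product of independent Beta and generalized Gamma variables.

\begin{theorem}[Limit laws of triangular urns]\label{thm:gamma}
Consider a triangular urn.
\begin{enumerate}
\item[(i)] All moments of $B_n/n^\delta$ converge to those of $Z$. These are given by Formula~\eqref{eq:moments} and determine the law of $Z$. Moreover, $\log\E e^{\theta Z}\asymp\theta^{1/\delta}$ as $\theta\to\infty$.
\item[(ii)] The limit $Z$ has moments of Gamma type for all initial compositions if and only if the reinforcement is constant. If it is not constant, then for any $b_0,w_0\ge1$, at most one of the initial compositions $(b_0+jA,\,w_0+j(S-A))$, $j\in\N$, gives moments of Gamma type.
\end{enumerate}
\end{theorem}

Our third main result, Theorem~\ref{thm:dfinite}, gives the same dichotomy for exact enumeration, with no exceptional composition. Earlier work covers the following cases.
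\begin{itemize}
\item The long version~\cite{BMW20} of~\cite{BMW18} finds the limit law for $a_i=1$ and arbitrary $\ell_i$; see also~\cite{PRR,Sen}. Kuba~\cite{Kuba} allows a constant real reinforcement, proves almost sure convergence and second-order results, and treats a multicolour version. The ``if'' part of Theorem~\ref{thm:gamma}(ii) is essentially contained in these works. For varying $a_i$, Kuba observes that a martingale persists but that the moments become more complicated.
\item For $p=1$, strong laws with exponents as in Theorem~\ref{thm:limit} were obtained by Dasgupta and Maulik~\cite{DM} for balanced urns and by Janson~\cite{Janson24} for triangular matrices. Such exponents go back to Kesten and Stigum~\cite{KS}.
\item Generating functions of histories were developed for $p=1$ by Flajolet, Dumas, and Puyhaubert~\cite{FDP}. D-finiteness is stated in~\cite{BMW18} for one Young--P\'olya urn of period~$2$, and is conjectured for all Young--P\'olya urns in~\cite[Section~2.2]{BMW20}.
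\end{itemize}
We begin with enumeration, and prove Theorems~\ref{thm:limit} and~\ref{thm:gamma} in Sections~\ref{sec:limit} and~\ref{sec:moments}. We write $(u)_r$ and $u\ff r$ for rising and falling factorials.

\section{The functional equation and D-finiteness}\label{sec:dfinite}

For a triangular urn, let $h_n(c)=s_0\cdots s_{n-1}\,\PP(B_n=c)$ be the number of \emph{histories} of length $n$ ending with $c$ black balls. Put $h_n(x)=\sum_ch_n(c)x^c$ and $H(x,z)=\sum_nh_n(x)z^n/n!$. Splitting according to the last draw gives
\begin{equation}\label{eq:rec}
h_{n+1}(c)=(s_n-c)\,h_n(c)+(c-a_{n+1})\,h_n(c-a_{n+1}),
\end{equation}
or equivalently $h_{n+1}(x)=\bigl(s_n+(x^{a_{n+1}}-1)\,x\partial_x\bigr)h_n(x)$.

The series $H$ is \emph{D-finite in $z$} if it satisfies a non-trivial linear differential equation in $z$ with coefficients in $\C[x,z]$. Equivalently, $(h_n(x))_n$ satisfies a non-trivial linear recurrence with coefficients in $\C[x,n]$. The subsequence $(h_{pm}(x))_m$ then satisfies one too.

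\begin{theorem}[D-finiteness of histories]\label{thm:dfinite}
For every triangular urn and every initial composition, $H$ is D-finite in $z$ if and only if the reinforcement is constant. In that case it is D-finite in both variables.
\end{theorem}

\subsection{Constant reinforcement}

We use the closure properties of multivariate D-finite series due to Lipshitz~\cite{Lip88,Lip89}. This class contains the algebraic series, and it is closed under sums, products, derivatives, Hadamard (coefficientwise) products, and substitution of algebraic series without constant term.

Let $a_i\in\{0,a\}$ and $U=x^a/(1-x^a)$. Then $(x^a-1)x\partial_xU^\alpha=-a\alpha U^\alpha$. Expanding $x^{b_0}=U^{b_0/a}(1+U)^{-b_0/a}$ in these eigenfunctions gives
\[
h_n(x)=U^{b_0/a}\sum_{j\ge0}\binom{-b_0/a}{j}U^j\prod_{k=1}^n\bigl(s_{k-1}-a_k(j+b_0/a)\bigr).
\]
Fix $0\le i<p$ and let $n=pm+i$. The last product is a polynomial in $(j,m)$ times $S^{pm}\prod_{k=1}^p(\alpha_k-\beta_kj)_m$. Here $\alpha_k=(s_{k-1}-a_kb_0/a)/S$ and $\beta_k=a_k/S$ are rational, so each series
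\[
\sum_{j,m\ge0}\frac{(\alpha_k-\beta_kj)_m}{m!}\,U^jt^m=\frac{(1-t)^{-\alpha_k}}{1-U(1-t)^{\beta_k}}
\]
is algebraic in $(U,t)$. The remaining factor is the polynomial times $\binom{-b_0/a}{j}S^{pm}m!^p/(pm+i)!$, and its generating series is D-finite. Take the Hadamard product of these $p+1$ series, substitute $U=x^a/(1-x^a)$ and $t=z^p$, multiply by $z^iU^{b_0/a}$, and sum over~$i$. The result is $H$, which is therefore D-finite.

\subsection{D-finiteness forces a rational solution}

Assume now that $H$ is D-finite in $z$. We make two reductions. First, if $w_0=0$, the urn is deterministic until white appears, and we restart it at that time. Second, a step with $a_i=0$ only adds white balls, so we merge it into the preceding step or into the initial composition. This preserves $A$ and $S$, and divides the history polynomial after $m$ periods by a hypergeometric term in $m$.

Hence we may assume that $w_0>0$, that all $a_i>0$, and that $(h_{pm}(x))_m$ is annihilated by a finite sum $\sum_{j\ge0}x^j\mathcal L_j$. The $\mathcal L_j$ are recurrence operators with coefficients in $\C[m]$, and $\mathcal L_0\ne0$. Let $e=\gcd(a_1,\dots,a_p)$. The next proof is an elementary form of an argument from difference Galois theory~\cite{vdPS}.

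\begin{lemma}\label{lem:rational}
There are $b\in b_0+e\N$ and rational functions $R_{d,i}$, indexed by $d\in e\N$ and $i$ modulo $p$, such that $R_{0,i}=1$ and
\begin{equation}\label{eq:R}
w\,R_{d,i}(w+\sigma_i)=(w-d)\,R_{d,i-1}(w)+(b+d-a_i)\,R_{d-a_i,i-1}(w).
\end{equation}
Here $R_{d,i}=0$ for $d\notin e\N$. If $b=b_0$, we may also require, for each $d$ and all large $n$, that
\begin{equation}\label{eq:actual}
h_n(b_0+d)/h_n(b_0)=R_{d,n}(s_n-b_0).
\end{equation}
\end{lemma}

\begin{proof}
Identify sequences that agree from some index on. A \emph{solution} is a family of sequences $(g_n(c))_n$, zero for $c\notin b_0+e\N$, which satisfies~\eqref{eq:rec} and $\sum_j\mathcal L_j\,g_{pm}(c-j)=0$ for every $c$. Its \emph{valuation} is the least $c$ with $g(c)\ne0$. The histories form a solution of valuation~$b_0$.

If $g$ has valuation $c$, then $\mathcal L_0\,g_{pm}(c)=0$ and $g_{n+1}(c)=(s_n-c)g_n(c)$. Thus $g_n(c)\sim Cn^{-cp/S}s_0\cdots s_{n-1}$ with $C\ne0$. For distinct $c$, these are linearly independent elements of the finite-dimensional kernel of $\mathcal L_0$. So there is a largest valuation $b$. Choose $g$ attaining it, with $g=h$ if $b=b_0$.

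Let $u_c=(g_{pm}(c))_m$, let $E_c$ be the $\C(m)$-span of the $u_{c'}$ with $c'\le c$, and let $\mathsf T$ be the shift in $m$. Iterating~\eqref{eq:rec} gives
\[
\mathsf Tu_c=r_c(m)\,u_c+u'_c,\qquad 0\ne r_c\in\C[m],\quad u'_c\in E_{c-1}.
\]
Suppose that $E_c\ne E_b$ for some $c>b$. We define a $\C(m)$-linear map $\phi$ from $\bigcup_cE_c$ to sequences, by induction on $c$. Set $\phi=0$ on $E_b$. Whenever $c>b$ and $u_c\notin E_{c-1}$, let $\phi(u_c)$ be a sequence $v$ with $\mathsf Tv=r_cv+\phi(u'_c)$. At the first such $c$, choose $v\ne0$.

The map $\phi$ commutes with $\mathsf T$. Hence the $\phi(u_c)$ satisfy all the linear recurrences satisfied by the $u_c$. Extended to all times by~\eqref{eq:rec}, they form a non-zero solution of valuation greater than $b$, which is impossible.

So every $u_c$ lies in $\C(m)u_b$. By~\eqref{eq:rec}, on each residue class of $n$ the ratio $g_n(b+d)/g_n(b)$ is a rational function of $w=s_n-b$, and these functions satisfy~\eqref{eq:R}.
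\end{proof}

\subsection{Varying reinforcement}

Suppose that the $a_i$ are not all equal. We derive a contradiction from~\eqref{eq:R} for the first few values of $d$. Divide all ball counts, including $b$, $d$, and $w$, by $\min a_i$. Equation~\eqref{eq:R} keeps its form, and now $\min a_i=1$. We use two observations.

First, for each $d$ the functions $R_{d,i}$ have a common finite limit at infinity. Indeed, by induction on $d$, the sequence $v_n=R_{d,n}(s_n-b)$ satisfies $v_{n+1}=\bigl(1-d/(s_n-b)\bigr)v_n+O(1/n)$. It is therefore bounded, and $v_{n+1}-v_n\to0$.

Second, we locate poles as in Abramov's method~\cite{Abr}. Consider a periodic system of rational functions $F_i$ satisfying
\[
P_i(w)F_i(w+t_i)=\widetilde P_i(w)F_{i-1}(w)+\text{polynomial},
\]
where $t_i>0$ and $P_i,\widetilde P_i$ are polynomials. A pole of $F_{i-1}$ at $w$ gives a pole of $F_i$ at $w+t_i$ unless $\widetilde P_i(w)=0$, and conversely unless $P_i(w)=0$. So every pole belongs to a finite increasing \emph{chain}. The chain starts at $t_i$ plus a zero of some $P_i$, and ends at a zero of some $\widetilde P_j$. Its first pole is simple if the zeros of $P_i$ are simple.

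\paragraph{Step 1: $d\le1$.}
In~\eqref{eq:R}, chains start at some $\sigma_i\ge1$ and end at $d$. For $0<d<1$ there are none, so $R_{d,i}$ is a constant, which~\eqref{eq:R} forces to be $0$. For $d=1$ we get
\[
R_{1,i}(w)=b\Bigl(f+\frac{r_i}{w-1}\Bigr),\qquad r_i=0\ \text{ unless }\sigma_i=1,\qquad r_i-r_{i-1}=\one_{a_i=1}-f.
\]
Summing over a period shows that $0<f<1$. Cut the cycle of steps after each step with $\sigma_i>1$. A resulting \emph{block} consists of $k$ steps with $a_i=\sigma_i=1$, followed by one step with parameters $(a',\sigma)$, where $\sigma>1$. Summing over the block gives $k+\one_{a'=1}=(k+1)f$. Hence $a'>1$ and $f=k/(k+1)$. In particular, $k\ge1$ is the same for all blocks.

For integer $d$, write $R_d=(b)_d\,Q_d(y)$ at the start of a block, where $y=w-1$. Thus $Q_0=1$ and $Q_1=f$. A superscript $+$ refers to the next block. After the first $k$ steps of the block, \eqref{eq:R} turns $Q_d$ into $\widehat Q_d$, where by induction on $k$
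\[
(y+k)\ff d\;\widehat Q_d=\sum_{j=0}^d\binom kj\,y\ff{d-j}\,Q_{d-j}(y).
\]
Put $\varepsilon=\one_{a'=2}$. For $d=2$, and for $d=3$ if $a'=2$, the last step of the block reads
\[
(y+k+1)\,Q_d^+(y+k+\sigma)=(y+k+1-d)\,\widehat Q_d+\frac{\varepsilon}{b+d-1}\,\widehat Q_{d-2}.
\]

\paragraph{Step 2: $d=2$.}
The last two formulas give
\[
(y+k+1)(y+k)\,Q_2^+(y+k+\sigma)=y(y-1)\,Q_2(y)+kfy+\binom k2+\varepsilon\,\frac{y+k}{b+1}.
\]
Chains start at $\sigma-1$ or $\sigma$, end at $0$ or $1$, and have steps greater than $2$. So $Q_2=u+\rho/(y-1)$, where $u$ is common to all blocks and $\rho^+=0$ unless $\sigma=2$. Setting $y=-k$ gives $\rho=(k+1)u-kf+(k-1)/2$, so $\rho$ is also common to all blocks. Setting $y=0$ then gives
\begin{equation}\label{eq:rho}
2\rho=\frac{\varepsilon}{b+1}-\frac1{k+1}.
\end{equation}

Suppose that $\rho\ne0$. Then every block has $\sigma=2$. As $\delta<1$, the least value $d$ of $a'$ lies in $(1,2)$. For this $d$, the last term of~\eqref{eq:R} is $b\one_{a_i=d}$. A chain would consist of integers and end at $d$, so there is none. Thus the $R_{d,i}$ equal one constant $c$, and $dc=b\one_{a_i=d}$ for all $i$. This is impossible.

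Hence $\rho=0$. By~\eqref{eq:rho}, every block has $a'=2$, and
\[
b=k,\qquad Q_2=u=\frac{k^2+1}{2(k+1)^2}.
\]
All blocks have $\sigma\ge2$, and since $\delta<1$, some block has $\sigma>2$.

\paragraph{Step 3: $d=3$.}
The block equation is now
\[
(y+k+1)\ff3\,Q_3^+(y+k+\sigma)-y\ff3\,Q_3(y)=ku\,y(y-1)+\binom k2fy+\binom k3+\frac{f\,\bigl((y+k)^2-1\bigr)}{k+2}.
\]
Expanding shows that the right-hand side equals
\[
u_3\bigl((y+k+1)\ff3-y\ff3\bigr)+\eta k(3y+k-1),\qquad
u_3=\frac{ku+f/(k+2)}{3(k+1)},\quad\eta=\frac1{3(k+1)^2(k+2)}.
\]
With $Q_3=u_3+\eta T$, we obtain
\[
(y+k+1)\ff3\,T^+(y+k+\sigma)-y\ff3\,T(y)=k(3y+k-1).
\]
Chains start in $\{\sigma-1,\sigma,\sigma+1\}$, end in $\{0,1,2\}$, and have steps at least $3$. Therefore
\[
T(y)=c+\frac{\alpha}{y-1}+\frac{\omega-\alpha}{y-2},
\]
where $c$ is common to all blocks, $\alpha^+=0$ unless $\sigma=2$, and $\omega^+=0$ unless $\sigma\in\{2,3\}$. The coefficient of $y^2$ gives $3(k+1)c+\omega^+-\omega=0$. Summing over the blocks shows that $c=0$, so $\omega$ is common to all blocks.

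Put $\gamma=\omega-\alpha^+$ if $\sigma=2$, and $\gamma=0$ otherwise. The equation becomes
\[
(y+k-1)\bigl(\omega(y+k)+\gamma\bigr)-y\bigl(\omega(y-1)-\alpha\bigr)=k(3y+k-1),
\]
that is,
\begin{equation}\label{eq:last}
2k\omega+\gamma+\alpha=3k,\qquad(k-1)(k\omega+\gamma-k)=0.
\end{equation}
If $k\ge2$, a block with $\sigma>2$ gives $\omega=1$. Then $\gamma=0$ and $\alpha=k$ in every block. This contradicts $\alpha^+=0$ for a block with $\sigma>2$.

\paragraph{Step 4: the case $k=1$.}
By~\eqref{eq:last}, a block with $\sigma=2$ has $\alpha^+=\alpha+3(\omega-1)$. A block with $\sigma>2$ has $\alpha=3-2\omega$ and $\alpha^+=0$. If $L-1\ge0$ blocks separate two successive blocks with $\sigma>2$, it follows that $\omega=3L/(3L-1)\in(1,\frac32]$. So $\alpha\ge0$ in every block, and at the start of a block
\begin{equation}\label{eq:bound}
R_3=\frac5{12}+\frac{T(y)}6\le\frac23\qquad\text{for }w=y+1\ge4.
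\end{equation}

In our units, $e=1$ and $b=k=1$. Since $b\in b_0+\N$ and $b_0>0$, we have $b_0=b=1$, so~\eqref{eq:actual} applies. Reading~\eqref{eq:rec} and~\eqref{eq:R} backwards extends~\eqref{eq:actual} from time $n+1$ to time $n$, for all indices up to $d$, whenever $s_n-b_0\notin\{1,\dots,d\}$.

By Step~1, $R_{1,i}(w)$ is $\frac12$ or $\frac{w}{2(w-1)}$, and so it does not vanish for $w>0$. As $h_0(2)=0$, we must have $w_0=1$. Likewise $h_1(2)\ne0$, so $a_1=1$ and a block starts at time $0$. Then~\eqref{eq:rec} gives
\[
h_2(x)=2x+x^2+x^3+2x^4.
\]
Hence $R_{3,2}=1$ at $w=s_2-b_0=2+\sigma_2\ge4$. This contradicts~\eqref{eq:bound} and completes the proof of Theorem~\ref{thm:dfinite}.\qed

\section{Limit laws of periodic P\'olya urns}\label{sec:limit}

We now prove Theorem~\ref{thm:limit}. The Athreya--Karlin embedding~\cite{AK} does not give a branching process here, because the rule applied to a ball depends on the total number of draws. We keep only its mean clock and argue path by path. In this section, estimates hold almost surely, and implied constants may be random.

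\subsection{Growth rates}

Put $\pi_n=X_n/|X_n|$ and $\tau_n=\sum_{k<n}1/|X_k|$. Since $|X_n|=O(n)$, we have $\tau_n\to\infty$. Let $x(t)=X_n$ for $\tau_n\le t<\tau_{n+1}$, and let $y(t)=\int_0^tx$. Then $y(\tau_n)=\sum_{k<n}\pi_k$ and $|y(\tau_n)|=n$.

\begin{lemma}[Averaging]\label{lem:avg}
Let $Y_j=1+\sum_{i\to j}y_i$. As $t\to\infty$, we have $y_j\to\infty$, $x_j=O(Y_j)$, and
\[
x_j=\sum_iy_i\M_{ij}+O\Bigl(Y_j^{2/3}+\sum_{i\to j}\log(2+x_i)\Bigr).
\]
\end{lemma}

\begin{proof}
Once colour $i$ is present, $\pi_{k,i}\ge c/k$ for large $k$. By the conditional Borel--Cantelli lemma, it is drawn infinitely often in each residue class modulo $p$. So every colour appears, and $y_j\to\infty$.

Write $X_n=X_0+\sum_{k<n}\pi_kM_{k+1}+U_n$. The martingale $U_{n,j}$ has bounded increments and predictable quadratic variation $O(Y_j(\tau_n))$. By the strong law for martingales, it is $O(Y_j(\tau_n)^{2/3})$. In particular, $x_j=O(Y_j)$.

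It remains to bound $\sum_{k<n}\pi_{k,i}(M_{k+1}-\M)_{ij}$, which vanishes unless $i\to j$. The partial sums of $M_k-\M$ are bounded. By Abel summation, our sum is therefore $O\bigl(1+\sum_{k<n}|\pi_{k+1,i}-\pi_{k,i}|\bigr)$. The total variation of a sequence in $[0,1]$ is at most $1$ plus twice its total increase, and
\[
\pi_{k+1,i}-\pi_{k,i}\le\frac{X_{k+1,i}-X_{k,i}}{|X_{k+1}|}\le\int_{X_{k,i}}^{X_{k+1,i}}\frac{dz}{\max(|X_0|,z)}.
\]
So the variation is $O(\log(2+X_{n,i}))$.
\end{proof}

We claim that there are random variables $\xi_j\in(0,\infty)$ with
\begin{equation}\label{eq:growth}
x_j(t)\sim\xi_j\,t^{\kappa_j}e^{\lambda_jt}.
\end{equation}
Treat the classes in an order compatible with the arrows. For a class $C$, let $\rho=\rho(C)$, and let $g=\bigl(\sum_{i\notin C}y_i\M_{ij}\bigr)_{j\in C}$ be its inflow. By induction, either $g=0$, or $g(t)/(t^\kappa e^{\lambda t})$ tends to a non-negative vector $g_\infty\ne0$ for some $(\lambda,\kappa)\ne(0,0)$. Also $x_i=O(y_i)$ for the colours already treated.

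If $\rho=0$, then $C=\{j\}$ has no loop. Either $g=0$ and $x_j$ is constant, or Lemma~\ref{lem:avg} gives $x_j\sim g$. Both cases agree with~\eqref{eq:growth}.

If $\rho>0$, the lemma gives
\begin{equation}\label{eq:ode}
y_C'=y_C\M_C+g+O\bigl((1+|y_C|+|g|)^{2/3}\bigr).
\end{equation}
Let $v_C>0$ be a right Perron vector of $\M_C$, and put $u=y_Cv_C$. Then
\[
u'=\bigl(\rho+O(u^{-1/3})\bigr)u+(1+o(1))\,gv_C.
\]
As $u\to\infty$, eventually $u'\ge\rho u/2$, so $u^{-1/3}$ is integrable at infinity. Variation of constants yields
\[
u\sim\begin{cases}
ce^{\rho t}\ \text{ for some }c>0&\text{if $g=0$ or $\lambda<\rho$},\\
g_\infty v_C\;t^{\kappa+1}e^{\rho t}/(\kappa+1)&\text{if }\lambda=\rho,\\
g_\infty v_C\;t^{\kappa}e^{\lambda t}/(\lambda-\rho)&\text{if }\lambda>\rho.
\end{cases}
\]
In each case the exponents are $(\lambda_j,\kappa_j)$, for $j\in C$. So $\tilde y=y_C/(t^{\kappa_j}e^{\lambda_jt})$ is bounded, and
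\[
\tilde y'=\tilde y\,(\M_C-\lambda_j)+g_\infty\one_{\lambda>\rho}+o(1).
\]
The eigenvalue $\rho$ of $\M_C$ is simple, and all others have smaller real part. In the third case, $\tilde y$ therefore tends to $g_\infty(\lambda-\M_C)^{-1}>0$. In the first two, it tends to a positive multiple of the left Perron vector. Now~\eqref{eq:ode} gives $x_C=y_C'\sim\lambda_jy_C$, which proves~\eqref{eq:growth}.

Summing over the colours gives $|x(t)|\sim\zeta t^Ke^{\Lambda t}$, where $\zeta$ is the sum of the $\xi_i$ with $(\lambda_i,\kappa_i)=(\Lambda,K)$. If $\Lambda=0$, then $(K+1)n\sim\zeta\tau_n^{K+1}$. If $\Lambda>0$, then
\[
|X_n|\sim\Lambda n\sim\zeta\tau_n^Ke^{\Lambda\tau_n},\qquad\tau_n\sim\Lambda^{-1}\log n.
\]
Substitution in~\eqref{eq:growth} proves the convergence in Theorem~\ref{thm:limit}. For $\Lambda>0$, the limit $Z_j$ is a deterministic multiple of $\xi_j\zeta^{-\lambda_j/\Lambda}$. If $\lambda_j=0$, the induction shows that $\xi_j$ is deterministic, and hence so is $Z_j$.

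\subsection{Absolute continuity}\label{sec:density}

The next lemma applies Lindeberg's replacement method to the remaining fluctuations of a convergent sequence. The idea of obtaining a density by comparing the last fluctuations with a Gaussian variable appears in~\cite{FP}. We write $\Delta F_m=F_{m+1}-F_m$, and $\E_m$ for conditional expectation at time $m$.

\begin{lemma}\label{lem:density}
Let $G_m$ and $\nu_m>0$ be adapted random variables, each taking finitely many values. Suppose that almost surely $G_m\to G_\infty$, $\nu_m\to0$, and $\sum_m\varepsilon_m<\infty$, where
\[
\varepsilon_m=\frac{|\E_m\Delta G_m|}{\nu_m^{1/2}}
+\frac{|\E_m(\Delta G_m)^2+\E_m\Delta\nu_m|}{\nu_m}
+\frac{\E_m|\Delta G_m|^3+\E_m|\Delta\nu_m|^{3/2}}{\nu_m^{3/2}}.
\]
Then $G_\infty$ has a density.
\end{lemma}

\begin{proof}
Let $\phi:\mathbb R\to[0,1]$ be continuous, and put $f(g,\nu)=\E\phi(g+\sqrt\nu\,\mathcal N)$ with $\mathcal N$ standard normal. Then $f_\nu=\frac12f_{gg}$ and $|\partial_g^kf|\le C_k\nu^{-k/2}$. For all real $\alpha$ and all $\beta>-1$,
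\[
\bigl|f(g+\alpha\sqrt\nu,(1+\beta)\nu)-f-\alpha\sqrt\nu f_g-\tfrac12(\alpha^2+\beta)\nu f_{gg}\bigr|\le C(|\alpha|^3+|\beta|^{3/2}),
\]
with an absolute constant $C$. This is Taylor's formula for $|\beta|\le\frac12$, and follows by bounding each term otherwise. Hence $|\E_m\Delta f(G_m,\nu_m)|\le C\varepsilon_m$.

Stop at the first $k\ge m$ with $\varepsilon_m+\dots+\varepsilon_k>\eta$. Summing the increments gives
\[
\E\phi(G_\infty)\le\E\min\bigl(1,\|\phi\|_1\nu_m^{-1/2}\bigr)+C\eta+\PP\Bigl(\sum_{k\ge m}\varepsilon_k>\eta\Bigr).
\]
Let $\phi$ decrease to the indicator of a compact Lebesgue-null set, with $\|\phi\|_1\to0$. Then let $m\to\infty$ and $\eta\to0$. This shows that the set has probability zero, and inner regularity concludes the proof.
\end{proof}

Call a class $C$ \emph{leading} if $\rho(C)$ is positive and exceeds the radius of every other class from which $C$ can be reached. Its Perron vector $v_C$ extends to a non-negative right eigenvector of $\M$ supported on $C$ and its ancestors. Indeed, the equations on an ancestor class $C'$ are solved by the non-negative matrix $(\rho(C)-\M_{C'})^{-1}$. The ancestors contribute $o(e^{\rho(C)t})$ to $x(t)v_C$.

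Fix $j$ with $\lambda:=\lambda_j>0$. In the induction above, the limits in a non-leading class are deterministic non-negative linear functions of $g_\infty$. Consequently,
\[
\xi_j=\lim e^{-\lambda t}x(t)v,\qquad\zeta=\lim e^{-\Lambda t}x(t)V,
\]
where $v$ and $V$ are deterministic non-negative combinations of the $v_C$, over leading classes of radius $\lambda$ and $\Lambda$ respectively. For a composition $X$, put
\[
s=|X|,\qquad P=Xv,\qquad Q=XV,\qquad G=\log P-\frac\lambda\Lambda\log Q.
\]
Then $X\M\,\nabla G=0$, and $G(X_n)$ tends to $\log Z_j$ plus a constant. Along the urn, $s\asymp n$, $P=n^{\lambda/\Lambda+o(1)}$, and $Q=n^{1+o(1)}$.

If $v$ and $V$ are proportional, then $Z_j$ is constant. \emph{In every other case $Z_j$ has a density.} To prove this, we apply Lemma~\ref{lem:density} to $G(X_{pm})$ and a suitable $\nu(X_{pm})$. At the finitely many times where these are undefined or $\nu=0$, we use the values $0$ and $1$. Below, $\Delta$ is the increment over one period, and expectations are conditional on the composition $X$ at its start.

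\paragraph{The case $\lambda<\Lambda$.}
Let $I$ be the support of $v$. It contains all its ancestors, and $|X_I|\asymp P$. Put $c_i=\sum_{k=1}^p(M_kv)_i^2$, which is positive exactly on $I$. The spectral radius of $\M_I$ is $\lambda$, so $u=p^{-1}(2\lambda-\M_I)^{-1}c_I$ is positive. Extend $u$ by zero outside $I$, and set
\[
\nu=\frac{Xu}{P^2}\asymp\frac1P,\qquad\text{so that}\qquad p\,X\M\,\nabla\nu=-\frac{Xc}{P^2}.
\]
The coordinates in $I$ change only when a colour of $I$ is drawn. At each step of the period, a given $i\in I$ is drawn with probability $X_i/s+O(P/s^2)$. Two or more draws in $I$ have probability $O(P^2/s^2)$. The same holds for the support of $V$, with $Q$ in place of $P$. Taylor's formula now gives
\begin{gather*}
\E\Delta G=O\Bigl(\frac1{sP}\Bigr),\qquad
\E|\Delta G|^3+\E|\Delta\nu|^{3/2}=O\Bigl(\frac1{sP^2}\Bigr),\\
\E\Delta\nu=-\frac{Xc}{sP^2}+O\Bigl(\frac1{sP^2}\Bigr),\qquad
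\E(\Delta G)^2=\frac{Xc}{sP^2}+O\Bigl(\frac1{sP^2}+\frac1{s\sqrt{PQ}}\Bigr).
\end{gather*}
The last estimate uses $\E(\Delta\log Q)^2=O(1/(sQ))$ and the Cauchy--Schwarz inequality. Thus $\varepsilon_m=O\bigl(s^{-1}(P^{-1/2}+(P/Q)^{1/2})\bigr)$, which is summable.

\paragraph{The case $\lambda=\Lambda$, with $v$ and $V$ not proportional.}
Now $P\asymp Q$. The gradient $D=\nabla G=v/P-V/Q$ satisfies $XD=0$ and $\M D=\Lambda D$. Define
\[
W(X)=\frac1p\sum_{k=1}^p\Bigl(\sum_iX_i(M_kD)_i^2-\frac{(XM_kD)^2}{|X|}\Bigr),\qquad
\nu(X)=\int_0^\infty W(Xe^{t\M})\,dt.
\]
The integrand equals $e^{-\Lambda t}$ times the expression for $W$ with $D$ unchanged and $X$ replaced by $\widetilde X=Xe^{t(\M-\Lambda)}$. The matrix $e^{t(\M-\Lambda)}$ grows at most polynomially. Each $M_kD$ is supported on the union $I$ of the supports of $v$ and $V$. Also $|\widetilde X|\ge|\widetilde X_I|\asymp Q$, because $\widetilde Xv=P$ and $\widetilde XV=Q$. It follows that the integral converges, that $X\M\,\nabla\nu=-W$, and that the derivatives of $\nu$ of order $r\le2$ are $O(Q^{-1-r})$.

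Convexity of the variance gives $W\ge\Lambda^2\sum_iX_iD_i^2$. Since $Xe^{t\M}\ge X$, we get $\nu\ge\frac\Lambda2\sum_iX_iD_i^2$. The vector $QD$ tends to $(\zeta/\xi_j)v-V$, which is a non-zero combination of the $v_C$. This limit is therefore non-zero on some leading class of radius $\Lambda$, where $X_i\asymp Q$. Hence $\nu\asymp1/Q$.

The $p$ draws of a period are within $O(1/s)$ in total variation of independent draws with law $X/s$. Taylor's formula gives $\Delta G=O(Q^{-1})$, $\Delta\nu=O(Q^{-2})$, and
\[
\E\Delta G=O(Q^{-2}),\qquad\E(\Delta G)^2=\frac{pW}s+O(Q^{-3}),\qquad\E\Delta\nu=-\frac{pW}s+O(Q^{-3}).
\]
So $\varepsilon_m=O(Q^{-3/2})$ is summable. This completes the proof of Theorem~\ref{thm:limit}.\qed

\section{Moments of triangular urns}\label{sec:moments}

In this section we prove Theorem~\ref{thm:gamma}. Put $\Pi_r(n)=\prod_{k=1}^n(1+ra_k/s_{k-1})$. Grouping the factors modulo $p$ gives
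\[
\Pi_r(n)\sim\gamma_rn^{r\delta},\qquad
\gamma_r=p^{-r\delta}\prod_{i=1}^p\frac{\Gamma(s_{i-1}/S)}{\Gamma\bigl((s_{i-1}+ra_i)/S\bigr)}.
\]
Conditioning on the composition before the last draw, we find
\[
\E B_n^r=\Bigl(1+\frac{ra_n}{s_{n-1}}\Bigr)\E B_{n-1}^r+\frac1{s_{n-1}}\sum_{j=1}^{r-1}\binom r{j-1}a_n^{r-j+1}\,\E B_{n-1}^j.
\]
Divide by $\Pi_r(n)$ and iterate. Lemma~\ref{lem:mgf} below allows us to pass to the limit, and gives
\begin{equation}\label{eq:moments}
\E Z^r=\gamma_r\sum_{\substack{k\ge0\\1\le r_0<\dots<r_k=r}}b_0^{r_0}\sum_{1\le n_1<\dots<n_k}\ \prod_{i=1}^k\binom{r_i}{r_{i-1}-1}\frac{a_{n_i}^{r_i-r_{i-1}+1}\,\Pi_{r_{i-1}}(n_i-1)}{s_{n_i-1}\,\Pi_{r_i}(n_i)}.
\end{equation}
If all $a_i\in\{0,a\}$, the same conditioning gives $\E(B_n/a)_r=(b_0/a)_r\,\Pi_r(n)$, as in~\cite{Kuba}. Then
\[
\E Z^r=\gamma_r\,a^r\,(b_0/a)_r,
\]
which is of Gamma type. For Young--P\'olya urns, Gauss's multiplication formula turns this into the product law of~\cite{BMW18}.

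\subsection{Exponential moments}

Merging steps as in Section~\ref{sec:dfinite} multiplies $Z$ by a constant and adds a fixed number to $w_0$. So we assume from now on that all $a_i\ge1$. Let $\bar a=A/p$, and let $\beta_n=b_0+a_1+\dots+a_n$ be the largest possible value of $B_n$. The positive constants $c$ and $C$ may change from line to line, but do not depend on $\theta$ or on the horizon $m$ below.

\begin{lemma}\label{lem:mgf}
For each $\theta>0$, the sequence $\E\exp(\theta B_m/m^\delta)$ is bounded. Moreover, $\log\E e^{\theta Z}\asymp\theta^{1/\delta}$ as $\theta\to\infty$.
\end{lemma}

\begin{proof}
Take $\theta\ge1$ and a large $m$. For $n\le m$ and real $b\in[0,s_n]$, let $\varphi_n(b)$ be the expectation of $\exp(\theta B_m/m^\delta)$ for the urn started at time $n$ with composition $(b,s_n-b)$. Thus $\varphi_n(0)=1$. Put
\[
\psi_n=\frac{\varphi_n'}{\varphi_n},\qquad
\chi=\frac{\varphi_{n+1}(b+a_{n+1})}{\varphi_{n+1}(b)},\qquad
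\tilde\pi=\frac{b\chi}{s_n+b(\chi-1)}.
\]
Differentiating $\varphi_n(b)=(1-b/s_n)\varphi_{n+1}(b)+(b/s_n)\varphi_{n+1}(b+a_{n+1})$ gives
\begin{equation}\label{eq:psi}
\psi_n(b)=(1-\tilde\pi)\psi_{n+1}(b)+\tilde\pi\,\psi_{n+1}(b+a_{n+1})+\frac{\chi-1}{s_n+b(\chi-1)},
\end{equation}
with $\psi_m=\theta m^{-\delta}$. By downward induction, $\psi_n>0$ and $\chi>1$. The last term of~\eqref{eq:psi} is at least $(1-1/\chi)/s_n$, and at most $\min\bigl((\chi-1)/s_n,\,1/b\bigr)$. So the infimum $\psi_n^-$ and the supremum $\psi_n^+$ of $\psi_n$ satisfy
\begin{equation}\label{eq:pm}
\psi_n^-\ge\psi_{n+1}^-+\frac{1-e^{-a_{n+1}\psi_{n+1}^-}}{s_n},\qquad
\psi_n^+\le\psi_{n+1}^++\frac{e^{a_{n+1}\psi_{n+1}^+}-1}{s_n}.
\end{equation}

While $\psi_{n+1}^+\le1$, the right-hand sides are $\psi_{n+1}^\pm(1+a_{n+1}/s_n)\exp\bigl(O(\psi_{n+1}^+/n)\bigr)$. Also $\Pi_1(m)/\Pi_1(n)\asymp(m/n)^\delta$. Let $N=\lceil K_0\theta^{1/\delta}\rceil$ for a large constant $K_0$. Downward induction gives
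\[
c\,\theta n^{-\delta}\le\psi_n\le C\theta n^{-\delta}\le1\qquad(N\le n\le m),
\]
because the accumulated error in the exponent is $O(\theta N^{-\delta})=O(K_0^{-\delta})$. In particular, $c\le\psi_N\le1$. Continuing with~\eqref{eq:psi} and~\eqref{eq:pm}, we get
\begin{equation}\label{eq:early}
c\log\frac N{n+1}\le\psi_n(b)\le1+\frac Nb\qquad(n\le N).
\end{equation}

Now $\varphi_0(b_0)\le\sup\varphi_N\le e^{s_N}$, uniformly in $m\ge N$. This gives boundedness and the upper estimate. Applied to $2\theta$, it also gives uniform integrability, so $\varphi_0(b_0)\to\E e^{\theta Z}$ as $m\to\infty$.

For the lower estimate, let $n=\lfloor\epsilon N\rfloor$. The first $n$ draws are all black with probability at least $e^{-Cn}$. By~\eqref{eq:early}, $\log\varphi_n(\beta_n)\ge cn\log(N/(n+1))$. Hence $\varphi_0(b_0)\ge e^n$ for a small fixed $\epsilon$ and all large~$\theta$.
\end{proof}

The lemma gives convergence of all moments and shows that $\E e^{\theta Z}$ is finite for all $\theta$. This proves Theorem~\ref{thm:gamma}(i). Next we measure the effect of missing a few black balls at an early time.

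\begin{lemma}\label{lem:ratio}
Fix $n_0\ge1$. Let $q_d=\PP(B_{n_0}=\beta_{n_0}-d)$, and when $q_d>0$ let
\[
\Phi_d(\theta)=\E\bigl(e^{\theta Z}\mid B_{n_0}=\beta_{n_0}-d\bigr).
\]
For each such $d>0$, as $\theta\to\infty$,
\[
c\,\theta^{-d/(\bar a\delta)}\le\Phi_d(\theta)/\Phi_0(\theta)=o(1).
\]
\end{lemma}

\begin{proof}
It suffices to bound $\varphi_{n_0}(\beta_{n_0}-d)/\varphi_{n_0}(\beta_{n_0})$ uniformly in $m\ge N$. The upper bound follows from~\eqref{eq:early}.

For the lower bound, let $n_1=\lfloor\epsilon N\rfloor$. Let $\widetilde\PP$ be the law of the chain which starts from $\beta_{n_0}$ at time $n_0$ and draws black with probability $\tilde\pi$. This is the Doob transform of the urn by $\varphi$. Recolouring $d$ black balls white multiplies the probability of each black draw by $1-d/B_n$, and does not decrease that of a white draw. Therefore
\begin{equation}\label{eq:lr}
\frac{\varphi_{n_0}(\beta_{n_0}-d)}{\varphi_{n_0}(\beta_{n_0})}\ge
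\widetilde\E\Biggl[\frac{\varphi_{n_1}(B_{n_1}-d)}{\varphi_{n_1}(B_{n_1})}\prod_{n=n_0}^{n_1-1}\Bigl(1-\frac d{B_n}\Bigr)\Biggr].
\end{equation}

Let $J_k$ indicate a white draw at step $k$. Put $\Sigma_n=\sum_{n_0<k\le n}J_k/k$ and $\eta=1/(2\max a_i)$. While $\Sigma_n\le\eta$, there have been at most $\eta n$ white draws, so $B_n\ge\beta_n/2$. By~\eqref{eq:early}, the next draw is then white with probability
\[
1-\tilde\pi\le\frac{s_n}{B_n\chi}\le C\Bigl(\frac{n+1}N\Bigr)^c.
\]
Stop $\Sigma$ at time $n_1$ or when it first exceeds $\eta$. Its expectation is at most $C\sum_{k\le n_1}k^{-1}(k/N)^c\le C\epsilon^c$. For a small fixed $\epsilon$, Markov's inequality gives $\widetilde\PP(\Sigma_{n_1}\le\eta)\ge\frac12$. On this event,
\[
\sum_{n=n_0}^{n_1-1}\frac1{B_n}\le\sum_{n=n_0}^{n_1-1}\Bigl(\frac1{\beta_n}+\frac C{n^2}\sum_{n_0<k\le n}J_k\Bigr)\le\frac{\log N}{\bar a}+C.
\]
Moreover, $\sum_nB_n^{-2}\le C$ over the same range, and $d/B_n\le d/\beta_{n_0}<1$. So the product in~\eqref{eq:lr} is at least $cN^{-d/\bar a}$. The other factor is at least $c$ by the upper bound in~\eqref{eq:early}, since $B_{n_1}\ge n_1/2$. As $N\asymp\theta^{1/\delta}$, the lemma follows.
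\end{proof}

\subsection{Moments of Gamma type}

Suppose that the reinforcement is not constant, so that $a:=\min a_i<\bar a$. Suppose also that both $(b_0,w_0)$ and $(b_0+jA,\,w_0+j(S-A))$ give moments of Gamma type, where $w_0\ge1$ and $j\ge1$. Call these moments $m_r$ and $m_r'$.

Take $n_0=jp$ in Lemma~\ref{lem:ratio}. The second urn is the first one after $n_0$ black draws, so $\Phi_0(\theta)=\sum_rm_r'\theta^r/r!$. Two urns with the same total can be coupled so that the one with more black balls stays ahead. Hence $q_0m_r'\le m_r\le m_r'$. By Stirling's formula,
\[
\log(m_r/m_r')=c_1r\log r+c_2r+c_3\log r+c_4+O(1/r)
\]
for some real $c_1,\dots,c_4$, and boundedness forces $c_1=c_2=c_3=0$. With $\kappa=e^{c_4}$, we thus have $|m_r-\kappa m_r'|\le Cm_r'/(r+1)$ for all $r\ge0$. Summing over $r$ and using Jensen's inequality, we obtain
\[
\bigl|\E e^{\theta Z}-\kappa\Phi_0(\theta)\bigr|\le C\int_0^1\Phi_0(t\theta)\,dt\le C\int_0^1\Phi_0(\theta)^t\,dt\le\frac{C\,\Phi_0(\theta)}{\log\Phi_0(\theta)}.
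\]
By Lemma~\ref{lem:mgf} for the second urn, this says that
\[
q_0-\kappa+\sum_{d>0}q_d\,\frac{\Phi_d(\theta)}{\Phi_0(\theta)}=O(\theta^{-1/\delta}).
\]
The sum tends to $0$ by Lemma~\ref{lem:ratio}, so $\kappa=q_0$. Since $w_0\ge1$, a single white draw at a step with $a_i=a$ is possible, so $q_a>0$. The same lemma then bounds the sum below by $c\,\theta^{-a/(\bar a\delta)}$. This is a contradiction, because $a<\bar a$. The proof of Theorem~\ref{thm:gamma} is complete.\qed

\section{Conclusion and further work}

Every periodic urn with non-negative replacements obeys a strong law whose exponents depend only on the averaged matrix, and every non-constant limit has a density. Exact solvability is much more restrictive. For triangular urns, D-finiteness and moments of Gamma type for all initial compositions are both equivalent to constant reinforcement.

Several questions remain open. Theorem~\ref{thm:gamma}(ii) allows one exceptional initial composition on each line, and we do not know whether any exception exists. Theorem~\ref{thm:dfinite} does not cover the diagonal case $\delta=1$. There, Steps~1 and~2 still exclude D-finiteness for varying reinforcement, except for the cycles made of $k$ matrices $a\,\mathrm{Id}$ followed by one matrix $2a\,\mathrm{Id}$, which we have not decided. For non-triangular matrices, a classification would have to include algebraic urns such as those of Morcrette~\cite{Mor}. Finally, we have not studied the fluctuations around the constant limits in Theorem~\ref{thm:limit}.

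\begin{thebibliography}{99}\small
\bibitem{Abr} S.~A. Abramov. Rational solutions of linear difference and $q$-difference equations with polynomial coefficients. \emph{Programming and Computer Software}, 21:273--278, 1995.
\bibitem{AK} K.~B. Athreya and S.~Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.}, 39:1801--1817, 1968.
\bibitem{BMW18} C.~Banderier, P.~Marchal, and M.~Wallner. Periodic P\'olya urns and an application to Young tableaux. In \emph{AofA 2018}, LIPIcs 110, 11:1--11:13, 2018. arXiv:1806.03133.
\bibitem{BMW20} C.~Banderier, P.~Marchal, and M.~Wallner. Periodic P\'olya urns, the density method and asymptotics of Young tableaux. \emph{Ann. Probab.}, 48:1921--1965, 2020. arXiv:1912.01035.
\bibitem{DM} A.~Dasgupta and K.~Maulik. Strong laws for urn models with balanced replacement matrices. \emph{Electron. J. Probab.}, 16, 2011. arXiv:1010.5348.
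\bibitem{EP} F.~Eggenberger and G.~P\'olya. \"Uber die Statistik verketteter Vorg\"ange. \emph{Z. Angew. Math. Mech.}, 3:279--289, 1923.
\bibitem{FDP} P.~Flajolet, P.~Dumas, and V.~Puyhaubert. Some exactly solvable models of urn process theory. \emph{DMTCS Proceedings}, AG:59--118, 2006.
\bibitem{FP} N.~Fournier and J.~Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli}, 16:343--360, 2010.
\bibitem{Janson10} S.~Janson. Moments of Gamma type and the Brownian supremum process area. \emph{Probab. Surv.}, 7:1--52, 2010.
\bibitem{Janson24} S.~Janson. Almost sure and moment convergence for triangular P\'olya urns. arXiv:2402.01299, 2024.
\bibitem{KS} H.~Kesten and B.~P. Stigum. Limit theorems for decomposable multi-dimensional Galton--Watson processes. \emph{J. Math. Anal. Appl.}, 17:309--338, 1967.
\bibitem{Kuba} M.~Kuba. On P\'olya--Young urn models and growth processes. arXiv:2406.19110, 2024.
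\bibitem{Lip88} L.~Lipshitz. The diagonal of a D-finite power series is D-finite. \emph{J. Algebra}, 113:373--378, 1988.
\bibitem{Lip89} L.~Lipshitz. D-finite power series. \emph{J. Algebra}, 122:353--373, 1989.
\bibitem{Mor} B.~Morcrette. Fully analyzing an algebraic P\'olya urn model. arXiv:1203.4917, 2012.
\bibitem{PRR} E.~Pek\"oz, A.~R\"ollin, and N.~Ross. Generalized gamma approximation with rates for urns, walks and trees. \emph{Ann. Probab.}, 44:1776--1816, 2016.
\bibitem{vdPS} M.~van der Put and M.~F. Singer. \emph{Galois Theory of Difference Equations}. Lecture Notes in Mathematics 1666, Springer, 1997.
\bibitem{Sen} D.~S\'enizergues. Geometry of weighted recursive and affine preferential attachment trees. \emph{Electron. J. Probab.}, 26, 2021.
\end{thebibliography}

\end{document}
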